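\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pref}{\succcurlyeq}
\newcommand{\rev}{^{\mathrm{rev}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\best}{top}
\DeclareMathOperator{\worst}{bot}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\st}{stage}

\title{Metric Distortion and the No-Show Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every deterministic voting rule with bounded metric distortion suffers from the no-show paradox. More precisely, with up to $n$ voters and sufficiently many alternatives, participation forces distortion $\Omega(n^{1/3})$. We assume neither Condorcet-consistency nor anonymity, neutrality or homogeneity. Unbounded distortion was previously known for scoring rules. In contrast, we construct a rule with distortion at most $19$ that avoids the preference reversal paradox, so participation and half-way monotonicity are far apart. We also show that no rule based on majority margins can achieve this, and that an irresolute rule can combine optimistic participation with the optimal distortion of $3$.
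\end{abstract}

\section{Introduction}

Moulin's Theorem \cite{Moulin} says that, with at least four alternatives, a rule that always elects Condorcet winners must sometimes reward a voter for staying at home. Such a rule fails \emph{participation}, or suffers from the \emph{no-show paradox} \cite{FB}. Peters \cite{Peters}, repairing an argument of Sanver and Zwicker \cite{SZ}, showed that it must even sometimes reward a voter for submitting their ranking upside down. It then fails \emph{half-way monotonicity}, or suffers from the \emph{preference reversal paradox}. Later work has sharpened and varied these theorems \cite{Holzman,JPG,BGP,BDP,Holliday} while keeping some form of Condorcet's principle. An obvious response is to give up that principle. In this paper, we ask how good a rule can be once we do so.

We measure quality by \emph{metric distortion} \cite{ABEPS}. Voters and alternatives lie in an unknown metric space, and voters rank alternatives by distance. A rule has distortion at most $\lambda$ if the total distance from the voters to the winner is always within a factor $\lambda$ of the optimum. No deterministic rule does better than $3$, and Copeland's rule achieves $5$ \cite{ABEPS}. The value $3$ is attained by Plurality Matching \cite{GHS} and by Plurality Veto \cite{KK22}, a variant of which satisfies many classical axioms \cite{KK23}. These rules need not elect Condorcet winners, so Moulin's Theorem does not apply to them. Asking for \emph{some} constant bound is a mild demand: it only excludes winners that are far away from nearly everybody.

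The standard rules that satisfy participation are the scoring rules. Skowron and Elkind \cite{SE} proved that each of them has distortion $\Omega(\sqrt{\log m})$ for $m$ alternatives. Their argument works with the score vector, and participation does not force a rule to have one. For example, Woodall's rule of descending coalitions \cite{Woodall} satisfies participation, and it always elects from any set of alternatives that a majority ranks on top. We are not aware of an earlier lower bound above $3$ that covers all rules satisfying participation.

Our main result (Theorem~\ref{thm:main}) is that all of these rules have unbounded distortion. For every $\lambda$, if there are enough alternatives, each of them exceeds distortion $\lambda$ in an election with at most $54\lambda^3$ voters. Thus every deterministic constant-distortion rule exhibits the no-show paradox, however its ties are broken. The proof uses Ramsey theory, and the number of alternatives it needs is enormous.

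One might expect the same for half-way monotonicity. Participation implies it \cite{SZ}, and for Condorcet extensions on four alternatives Peters \cite{Peters} found that the two axioms differ only in the number of voters needed for an impossibility. Here they behave very differently. We give a half-way monotonic rule with distortion at most $19$ for any numbers of voters and alternatives (Theorem~\ref{thm:positive}). Table~\ref{tbl:results} summarises the results.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Requirement & Best distortion & \\
\midrule
none & $3$ & \cite{ABEPS,GHS}\\
half-way monotonicity & at most $19$ & Theorem~\ref{thm:positive}\\
participation & unbounded & Theorem~\ref{thm:main}\\
half-way monotonicity and cancellation & unbounded & Corollary~\ref{cor:cancel}\\
optimistic participation (irresolute rules) & $3$ & Proposition~\ref{prop:optimist}\\
\bottomrule
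\end{tabular}
\caption{Metric distortion of deterministic rules, over all numbers of voters and alternatives.}
\label{tbl:results}
\end{table}

Section~\ref{sec:positive} proves the positive result. Section~\ref{sec:method} sets up the method for the impossibility, which is proved in Section~\ref{sec:main}. Section~\ref{sec:extensions} treats rules that satisfy cancellation, and irresolute rules.

\section{Definitions}

Write $[k]=\{1,\dots,k\}$. The set of \emph{alternatives} is $A=[m]$, where $m\ge2$. An \emph{electorate} $N$ is a finite non-empty set of positive integers. A \emph{profile} $P$ on $N$ gives each voter $i\in N$ a linear order $\succ_i$ on $A$, with first alternative $\best(i)$ and last alternative $\worst(i)$. We write $P_{-i}$ for $P$ without voter $i$, and $\succ_i\rev$ for the reverse of $\succ_i$. A (resolute) \emph{voting rule} $f$ maps each profile on each electorate to an alternative.

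\begin{definition}
A rule $f$ satisfies \emph{participation} if $f(P)\pref_i f(P_{-i})$ for every profile $P$ with at least two voters and every voter $i$. It satisfies \emph{half-way monotonicity} if $f(P)\pref_i f(P_{-i},\succ_i\rev)$ for every profile $P$ and every voter $i$.
\end{definition}

Consider a pseudometric $d$ on the disjoint union of $N$ and $A$. It is \emph{consistent} with $P$ if $x\succ_i y$ implies $d(i,x)\le d(i,y)$. We put $\cost(x)=\sum_{i\in N}d(i,x)$.

\begin{definition}
A rule $f$ has \emph{distortion at most $\lambda$} at $P$ if $\cost(f(P))\le\lambda\cost(y)$ for all $y\in A$ and all $d$ consistent with $P$. It has distortion at most $\lambda$ if this holds at every profile.
\end{definition}

As usual, it is enough to specify non-negative distances between voters and alternatives such that
\begin{equation}\label{eq:quad}
d(i,x)\le d(i,y)+d(j,y)+d(j,x)\qquad\text{for all $i,j\in N$ and $x,y\in A$.}
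\end{equation}
Shortest paths then extend these distances to a pseudometric.

Call $x$ \emph{matched} in $P$ if there is a bijection $\mu:N\to N$ with $x\pref_i\best(\mu(i))$ for all $i\in N$. The matched alternatives form the \emph{plurality veto core} \cite{KK23}.

\begin{theorem}[Gkatzelis, Halpern, and Shah \cite{GHS}]\label{thm:ghs}
Every profile has a matched alternative. Under every consistent pseudometric, the cost of a matched alternative is at most $3$ times the minimum cost.
\end{theorem}

\section{Relationship to Half-way Monotonicity}\label{sec:positive}

We begin with the positive result. The rule picks two finalists by a procedure that cannot tell a ballot from its reverse, and then holds a majority vote between them. This works because a bad alternative can exist only if most voters agree, roughly, about which end of their ballots is the good one.

A multiset of ballots is \emph{coherent} if, for any ballots $i$ and $j$ in it, $j$ ranks $\best(i)$ above $\worst(i)$. Given $P$, consider all coherent multisets that arise by deleting some ballots and reversing some of the others. Let $Q$ be a largest one, and let $Q\rev$ be $Q$ with all ballots reversed. The \emph{finalists} are a matched alternative of $Q$ and a matched alternative of $Q\rev$. The winner is the majority winner between the finalists. All ties are broken by fixed orders on multisets and on alternatives.

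\begin{theorem}[Possibility]\label{thm:positive}
For every $m$, this rule is anonymous, satisfies half-way monotonicity, and has distortion at most $19$.
\end{theorem}

\begin{proof}
Anonymity is clear. Reversing a ballot does not change the collection of multisets that we consider, so it does not change the finalists. It only moves one vote away from the voter's preferred finalist. This gives half-way monotonicity.

Fix a profile with $n$ voters and a consistent $d$. Let $o$ be an alternative of minimum cost, and put $r_i=d(i,o)$ and $c=\cost(o)/n$. It suffices to show that the winner is within distance $18c$ of $o$. We may therefore assume that $\Delta=\max_{x\in A}d(o,x)>18c$.

Let $V=\{i:r_i\le3c\}$. Fewer than $n/3$ voters lie outside $V$. For $i,j\in V$ we have
\[
d(j,\best(i))\le r_j+2r_i\le9c
\qquad\text{and}\qquad
d(j,\worst(i))\ge\Delta-2r_i-r_j>9c .
\]
So the true ballots of $V$ are coherent. Hence the set $V^*$ of voters used in $Q$ has more than $2n/3$ elements.

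Let $i,j\in V\cap V^*$. Both the true ballots of $i$ and $j$ and their ballots in $Q$ are coherent, so $j$ is reversed in $Q$ if and only if $i$ is. Thus, in one of $Q$ and $Q\rev$, all of $V\cap V^*$ appears with true ballots. Let $y$ be the finalist of that multiset, with bijection $\mu$ on $V^*$. Fewer than $2n/3$ voters $i\in V^*$ have $i\notin V$ or $\mu(i)\notin V$. So there is an $i$ such that $i$ and $j=\mu(i)$ both lie in $V$, and then
\[
d(o,y)\le r_i+d(i,\best(j))\le2r_i+2r_j\le12c .
\]
At least half of the voters weakly prefer the winner $w$ to $y$. One of them, say $k$, has $r_k\le2c$. Hence $d(o,w)\le r_k+d(k,y)\le2r_k+d(o,y)\le16c$.
\end{proof}

\section{Method}\label{sec:method}

To prove the impossibility, we construct an election in which a small bloc of outsiders defeats a large cluster of voters. We get there in many steps. In each step, the bloc is replaced by a new one whose favourite is welcomed by all members of the cluster but one. As the members take turns objecting, the favourite drifts away from all of them. Preference chains of this kind are familiar from McKelvey's work \cite{McKelvey} and from lower bounds for particular rules \cite{GKM,Kempe}.

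We will use participation to reduce each step to a \emph{duel} between four agents. On one side are the old bloc and the objecting member. On the other side are the new bloc and one additional outsider. The two sides have the same form, and a resolute rule cannot elect the favourites of both. The purpose of this section is to find a large family of duels in which the same side always fails to win. We will then put the old bloc on that side. Using Ramsey theory to make an unknown procedure depend only on order types is an old idea; see Yao \cite{Yao} and Naor and Stockmeyer \cite{NS}.

\subsection{Tables}

Fix positive integers $M$ and $H$. An \emph{agent with number $\nu$} is either the single voter $M\nu$, or the \emph{bloc} of the $M$ voters $M\nu,\dots,M\nu+M-1$. A \emph{table} has rows indexed by agents with increasing numbers, and a sequence of columns. Its entries lie in $\{0,\dots,H\}$ and are called \emph{levels}. Smaller levels are better.

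A map $\pi:[m]\to[\ell]$ is \emph{rigid} if it is onto and $\min\pi^{-1}(1)<\dots<\min\pi^{-1}(\ell)$. Compositions of rigid maps are rigid. A table $\tau$ with $\ell$ columns and a rigid map $\pi:A\to[\ell]$ define a profile $P(\tau,\pi)$. In it, each voter ranks the alternatives $x$ by the level of column $\pi(x)$ in that voter's row, and breaks ties by the order of $[m]$. We say that column $\pi(f(P(\tau,\pi)))$ \emph{wins}.

To \emph{restrict} $\tau$ to a set of agents, delete the other rows, and then keep only the first occurrence of each column. This gives a table $\tau'$ and a rigid map $\rho$ from the columns of $\tau$ to those of $\tau'$. The profile $P(\tau',\rho\circ\pi)$ is exactly the part of $P(\tau,\pi)$ submitted by these agents.

\subsection{Duels}

Consider a strictly increasing sequence of $18$ elements of $[H-1]$,
\[
\xi=(\nu_1,\nu_2,\nu_3,\nu_4;\ \ b,u,v,e;\ \ b',u',v',e';\ \ \alpha,p,\omega;\ \ \alpha',p',\omega').
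\]
The \emph{duel} $D(\xi)$ is a table with rows $V,V',X,X'$. Here $V,V'$ are the single voters with numbers $\nu_1,\nu_2$, and $X,X'$ are the blocs with numbers $\nu_3,\nu_4$. The table begins with all $(k,k',c,c')\in[H]^4$ that satisfy one of the following conditions, in decreasing lexicographic order:
\begin{itemize}
\item $k\ge b$, $k'\ge b'$, and ($c>p$ or $c'>p'$);
\item $k<b$, $k'\ge e'$, $c=\alpha$, and $c'=\omega'$;
\item $k\ge e$, $k'<b'$, $c=\omega$, and $c'=\alpha'$.
\end{itemize}
It ends with two more columns: the \emph{flag of $X$}, which is $(u,v',0,p')$, followed by the \emph{flag of $X'$}, which is $(v,u',p,0)$. Thus $V$ sides with $X$, and $V'$ sides with $X'$. The set of columns is symmetric in the two sides.

We need Ramsey's Theorem \cite{Ramsey}: for all $z$, if $H$ is large enough, every $2$-colouring of the $18$-element subsets of $[H-1]$ is constant on the subsets of some $z$-element set. We also need its dual, stated here for rigid maps (see Pr\"omel \cite{Promel}).

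\begin{theorem}[Graham and Rothschild \cite{GR}]\label{thm:gr}
For all $\ell\le L$ and $\kappa$ there is $m_0$ such that the following holds for $m\ge m_0$. For every $\kappa$-colouring of the rigid maps $[m]\to[\ell]$, there is a rigid $\sigma:[m]\to[L]$ such that the maps $\rho\circ\sigma$, for rigid $\rho:[L]\to[\ell]$, all have the same colour.
\end{theorem}

Applying the theorem for $\ell=1,\dots,L$ in turn and composing the resulting maps, we obtain a single $\sigma$ that works for given colourings for all $\ell\le L$, again provided $m$ is large in terms of $L$ and $\kappa$.

\begin{lemma}[Uniform Duels]\label{lem:uniform}
Let $M,K,Z$ and $J\ge4$ be positive integers. There are $H$ and $m_0$ such that the following holds, with $L=(H+1)^J$. For every rule $f$ on $m\ge m_0$ alternatives, there exist
\begin{itemize}
\item a set of $Z$ \emph{landmarks} in $[H-1]$, any two of which differ by at least $K$,
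\item a rigid map $\sigma:A\to[L]$, and
\item a \emph{weak side} $S\in\{X,X'\}$,
\end{itemize}
such that the flag of $S$ does not win in $P(D(\xi),\rho\circ\sigma)$, for any increasing sequence $\xi$ of $18$ landmarks and any rigid map $\rho$ from $[L]$ to the columns of $D(\xi)$.
\end{lemma}

\begin{proof}
Choose $H$ by Ramsey's Theorem for $z=KZ$. Each duel has at most $L$ columns. For $\ell\le L$, colour a rigid map $\pi:A\to[\ell]$ by the set of those $\xi$ for which $D(\xi)$ has $\ell$ columns and the flag of $X$ wins in $P(D(\xi),\pi)$. The number of colours does not depend on $m$. So for large $m$, Theorem~\ref{thm:gr} gives a $\sigma$ such that, for each $\xi$, whether the flag of $X$ wins in $P(D(\xi),\rho\circ\sigma)$ is independent of $\rho$.

Colour $\xi$ by this answer. Take a homogeneous set of size $KZ$, and let every $K$-th element of it be a landmark. If the flag of $X$ never wins on this set, let $S=X$. Otherwise it always wins, and we let $S=X'$.
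\end{proof}

\section{Impossibility Result}\label{sec:main}

\begin{theorem}[Impossibility]\label{thm:main}
For every integer $\lambda\ge1$ there is $m_0$ such that, for $m\ge m_0$ alternatives, no voting rule satisfies participation and has distortion at most $\lambda$ at all profiles with at most $54\lambda^3$ voters.
\end{theorem}

Throughout this section, suppose that $f$ is such a rule. Put
\[
R=5\lambda,\qquad M=\lambda(R+1),\qquad K=2\lambda(M+2R),\qquad T=KR .
\]
Every election that we use has at most $K+2R+2M=10\lambda^3+32\lambda^2+12\lambda\le54\lambda^3$ voters.

\subsection{The Construction}

We build one table $\tau$. Its rows are $K$ single voters called \emph{members}, $2R$ single voters called \emph{backers}, and blocs $G_0,\dots,G_T$. We refer to the members as $1,\dots,K$.

There are $T$ \emph{steps}, grouped into $R$ \emph{rounds}. Step $t=(r-1)K+a$, where $r\in[R]$ and $a\in[K]$, belongs to round $r(t)=r$, and its \emph{objector} is member $a(t)=a$. Each round has two backers of its own, which take turns in its steps. We write $W(t)$ for the backer of step $t$. Consecutive steps never have the same backer.

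Apply Lemma~\ref{lem:uniform}, where $J$ is the number of rows and $Z$ is the number of landmarks named below. Both depend only on $\lambda$. The weak side determines the order of the rows:
\begin{align*}
S=X:&\quad\text{members, backers, }G_0,G_1,\dots,G_T;\\
S=X':&\quad\text{backers, members, }G_T,G_{T-1},\dots,G_0 .
\end{align*}
The smallest $J$ landmarks are the numbers of the agents, in this order. The remaining landmarks are split into consecutive groups, also in this order: one group shared by the members, one shared by the backers, and one for each bloc. We name them as follows.
\begin{align*}
\text{members:}\quad&b_1<u_1<b_2<u_2<v_1<b_3<u_3<v_2<\dots<b_{R+1}<u_{R+1}<v_R<e,\\
\text{backers:}\quad&h<w_T<w_{T-1}<\dots<w_0<w_{-1},\\
\text{bloc $G_t$:}\quad&\alpha_t<p_t<\zeta_t<q_t<\omega_t .
\end{align*}
We abbreviate $g_r=w_{(r-1)K-1}$.

For a level $k$, let $\st(k)$ be the number of $r\in[R+1]$ with $b_r\le k$. Define the \emph{shadow} of $k$ by $k^*=b_{\st(k)+3}$ if $\st(k)\le R-2$, and $k^*=H$ otherwise. The shadow is non-decreasing in $k$. It satisfies $k^*\ge k$ and $k^*\ge b_3$, and $\st(k^*)\le\st(k)+3$. Moreover,
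\begin{equation}\label{eq:shadow}
k\ge b_r\quad\Longrightarrow\quad k^*>v_{r'}>b_{r'}\ \text{ for all }r'\le\min(r+1,R).
\end{equation}

\paragraph{Flags.}
The table has special columns $x_0,\dots,x_T$, called \emph{flags}. The levels of $x_t$ are as follows.
\begin{itemize}
\item Bloc $G_t$ has level $0$, bloc $G_{t+1}$ has level $p_{t+1}$, and bloc $G_{t-1}$ has level $q_{t-1}$, whenever these blocs exist. Every other bloc $G_s$ has level $\zeta_s$.
\item Every backer has level $w_t$.
\item Member $a$ has level $v_{r(t)}$ if $t\ge1$ and $a=a(t)$. Otherwise, let $r\in[R+1]$ be least with $t'=(r-1)K+a>t$. Then $a$ has level $u_r+(t'-1-t)$.
\end{itemize}
Since $0\le t'-1-t<K$, this last level is smaller than the landmark following $u_r$. Two facts follow directly.
\begin{itemize}
\item[(F1)] In step $t$ of round $r$, the objector has $x_{t-1}$ at level $u_r$ and $x_t$ at level $v_r>u_r$. Every other member, and every backer, has $x_t$ at a strictly smaller level than $x_{t-1}$.
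\item[(F2)] The stage of $x_t$ for a member is one more than the number of steps $s\le t$ in which that member objects. For $t\ge1$, every member has $x_t$ at level at most $v_{r(t)}$.
\end{itemize}

\paragraph{Regular columns.}
A vector with entries in $[H]$ is a \emph{regular column} if it satisfies the following three conditions.
\begin{itemize}
\item[(C1)] Some member has a level $k$ such that all other members have level $k^*$.
\item[(C2)] For every step $t$, with $r=r(t)$, the levels $(k,w,c,c')$ of $a(t),W(t),G_{t-1},G_t$ are of one of three kinds:
\begin{itemize}
\item[(i)] $k\ge b_r$, $w\ge h$, and ($c>q_{t-1}$ or $c'>p_t$);
\item[(ii)] $k<b_r$, $w\ge g_r$, $c=\zeta_{t-1}$, and $c'=\zeta_t$;
\item[(iii)] $k\ge e$, $w<h$, $c=\omega_{t-1}$, and $c'=\alpha_t$.
\end{itemize}
\item[(C3)] For every step $t$, if at least two members have level at most $v_{r(t)}$, then $G_{t-1}$ has level $\zeta_{t-1}$.
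\end{itemize}

The table $\tau$ consists of all regular columns in decreasing lexicographic order, followed by the flags, which appear in the order of their blocs' rows. It has $\ell\le L$ columns. Fix a rigid $\rho_0:[L]\to[\ell]$, and let $P=P(\tau,\rho_0\circ\sigma)$. For a set $E$ of agents, let $\win(E)$ be the column of $\tau$ that contains the winner when only the agents in $E$ vote, with their ballots from $P$.

\subsection{Every Step Is a Duel}

\begin{lemma}\label{lem:duel}
For every step $t$, we have $\win(\{a(t),W(t),G_{t-1},G_t\})\ne x_{t-1}$.
\end{lemma}

\begin{proof}
Let $r=r(t)$. We claim that the restriction of $\tau$ to these four agents is the duel with the following parameters.
\begin{center}
\begin{tabular}{lcccc}
\toprule
agent & $a(t)$ & $W(t)$ & $G_{t-1}$ & $G_t$\\
\midrule
parameters & $b_r,u_r,v_r,e$ & $h,w_t,w_{t-1},g_r$ & $\zeta_{t-1},q_{t-1},\omega_{t-1}$ & $\alpha_t,p_t,\zeta_t$\\
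role if $S=X$ & $V$ & $V'$ & $X$ & $X'$\\
role if $S=X'$ & $V'$ & $V$ & $X'$ & $X$\\
level of $x_{t-1}$ & $u_r$ & $w_{t-1}$ & $0$ & $p_t$\\
level of $x_t$ & $v_r$ & $w_t$ & $q_{t-1}$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
In both cases, the agents' numbers and these parameters form an increasing sequence of landmarks. The columns $x_{t-1}$ and $x_t$ restrict to the two flags of this duel, in the correct order, and $x_{t-1}$ gives the flag of the weak side. So the claim and Lemma~\ref{lem:uniform} imply the result.

The other columns of this duel are exactly the quadruples of kinds (i)--(iii) for step $t$. We check that no further quadruple occurs, that all of these occur in regular columns, and that they first occur in the right order.

\medskip\noindent\emph{No further quadruple occurs.}
For regular columns, this is (C2). Consider a flag $x_s$ with $s\notin\{t-1,t\}$. The backer has level $w_s>h$, and $G_t$ has level $\zeta_t$ or $q_t$. So we have kind (i), unless the objector's level is less than $b_r$. In that case $s<t-K$ by (F2). Then $s\le(r-1)K-1$, so $w_s\ge g_r$. Also $s\le t-3$, so the two blocs have levels $\zeta_{t-1}$ and $\zeta_t$. This is kind (ii).

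\medskip\noindent\emph{Every quadruple occurs.}
Let $(k,w,c,c')$ be of one of the three kinds. Give level $k$ to $a(t)$ and level $k^*$ to all other members. Give level $w$ to $W(t)$ and level $H$ to all other backers. For each step $s$, conditions (C2) and (C3) now \emph{force} the following levels:
\begin{itemize}
\item $\zeta_{s-1}$ for $G_{s-1}$ and $\zeta_s$ for $G_s$, if $a(s)$ has level less than $b_{r(s)}$;
\item $\zeta_{s-1}$ for $G_{s-1}$, if two members have level at most $v_{r(s)}$;
\item $\omega_{s-1}$ for $G_{s-1}$ and $\alpha_s$ for $G_s$, if $W(s)$ has level less than $h$.
\end{itemize}
Give level $H$ to each bloc whose level is not forced, and call the resulting vector $\gamma(k,w)$. We show that it is well defined and regular. Condition (C1) is clear.

Suppose first that $w<h$, so that $k\ge e$. All members have level at least $e$, so (C3) is vacuous and only the third item applies. It applies to the steps $s$ with $W(s)=W(t)$. No two of these are consecutive, so there is no conflict, and these steps are of kind (iii). In every other step $s$, the backer has level $H$ and $G_s$ has level $\omega_s$ or $H$, which gives kind (i). So $\gamma(k,w)$ is regular, and it restricts to $(k,w,c,c')$.

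Suppose next that $w\ge h$. Only the first two items apply, so each $G_s$ has level $\zeta_s$ or $H$, and (C3) holds. A step $s$ whose objector has level at least $b_{r(s)}$ is of kind (i). For any other step $s$ to be of kind (ii), we need $W(s)$ to have level at least $g_{r(s)}$. If $W(s)\ne W(t)$, that level is $H$. If $W(s)=W(t)$, then $r(s)=r$. Since $k$ is the smallest level of any member, we get $k<b_r$, and hence $w\ge g_r$. So $\gamma(k,w)$ is regular. If $k<b_r$, it restricts to $(k,w,c,c')$.

There remains the case $w\ge h$ and $k\ge b_r$. By \eqref{eq:shadow}, all members other than $a(t)$ have level greater than $v_{r(s)}$, for every step $s\le t+1$. The objectors of steps $t-2$, $t-1$ and $t+1$ differ from $a(t)$. Hence none of $G_{t-2},G_{t-1},G_t$ has a forced level. (Here and below, ignore steps and blocs that do not exist.) Change the levels of $G_{t-1}$ and $G_t$ in $\gamma(k,w)$ to $c$ and $c'$. Step $t$ is of kind (i) by assumption. Step $t-1$ remains of kind (i), because $G_{t-2}$ has level $H$. So does step $t+1$, because $G_{t+1}$ has level $\zeta_{t+1}$ or $H$. Condition (C3) is vacuous for steps $t$ and $t+1$, and nothing else is affected. So we again have a regular column that restricts to $(k,w,c,c')$.

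\medskip\noindent\emph{The order is correct.}
Call the column just constructed the \emph{witness} of $(k,w,c,c')$. Consider any regular column with the same restriction. By (C1), none of its members has level greater than $k^*$. So on the rows of members and backers, it is entrywise at most the witness. If it agrees with the witness on these rows, then it has the same forced levels, and so it is entrywise at most the witness on all rows. The blocs' rows come last. Therefore the witness is the lexicographically largest regular column with this restriction, which makes it the first occurrence.

Finally, compare two witnesses. The members' rows are consecutive, depend only on $k$, and increase lexicographically with $k$. The same holds for the backers' rows and $w$. When $k$ and $w$ are fixed, the witnesses differ only in rows $G_{t-1}$ and $G_t$. So the witnesses are in the same lexicographic order as their restrictions, as required.
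\end{proof}

\subsection{Moving the Winner}

Applying participation to one voter at a time gives the following, for every non-empty set $E$ of agents with which we work and every agent $Y\notin E$:
\begin{equation}\label{eq:part}
\text{in row $Y$, the level of $\win(E\cup\{Y\})$ is at most the level of $\win(E)$.}
\end{equation}

\begin{lemma}[Small Elections]\label{lem:small}
If $E$ consists of at most $2R+1$ members and backers, then $\win(E\cup\{G_t\})=x_t$ for every $t$.
\end{lemma}

\begin{proof}
Only $x_t$ has level $0$ for $G_t$. Put the voters of $G_t$ at distance $0$ from the alternatives in column $x_t$, and at distance $2$ from all others. Put the voters in $E$ at distance $1$ from all alternatives. These distances are consistent and satisfy \eqref{eq:quad}. Alternatives in column $x_t$ cost $|E|$, and all others cost $2M+|E|>\lambda|E|$.
\end{proof}

Let $B$ be the set of all backers. We say that $G_t$ \emph{beats} a set $C$ of members if $\win(C\cup B\cup\{G_t\})=x_t$. Let $C_t=[\min(t+1,K)]$.

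\begin{lemma}[Induction Step]\label{lem:step}
Let $t\in[T]$. If $G_{t-1}$ beats every subset of $C_{t-1}$, then $G_t$ beats every subset of $C_t$.
\end{lemma}

\begin{proof}
For a set $E$ of members and backers, write $\win_2(E)=\win(E\cup\{G_{t-1},G_t\})$. By (C2) and the definition of the flags,
\begin{equation}\label{eq:two}
\text{only $x_{t-1}$ and $x_t$ have level $\le q_{t-1}$ for $G_{t-1}$ and level $\le p_t$ for $G_t$.}
\end{equation}
Call $E$ \emph{confined} if $\win(E\cup\{G_{t-1}\})=x_{t-1}$ and $\win(E\cup\{G_t\})=x_t$. By \eqref{eq:part} and \eqref{eq:two}, a confined set $E$ has $\win_2(E)\in\{x_{t-1},x_t\}$.

We first show that $G_t$ beats every subset of $C_{t-1}$. Suppose not, and let $C\subseteq C_{t-1}$ be a minimal set that it fails to beat. Then $|C|\ge2$ by Lemma~\ref{lem:small}. Let $z=\win(C\cup B\cup\{G_t\})\ne x_t$. For each $a\in C$, the bloc $G_t$ beats $C\setminus\{a\}$. So by \eqref{eq:part} and (F2), every member in $C$ has $z$ at level at most $v_{r(t)}$. It follows that $G_{t-1}$ has $z$ at a level less than $q_{t-1}$. If $z$ is regular, this holds by (C3), and if $z$ is a flag, it holds because $z\ne x_t$.

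Now consider $\win_2(C\cup B)$. By \eqref{eq:part}, its level for $G_{t-1}$ is at most that of $z$, and so less than $q_{t-1}$. Since $G_{t-1}$ beats $C$, its level for $G_t$ is at most $p_t$, again by \eqref{eq:part}. So \eqref{eq:two} gives $\win_2(C\cup B)=x_{t-1}$.

We change $C\cup B$ one voter at a time. First remove the members other than $a(t)$. Then add $a(t)$ if absent. Then remove the backers other than $W(t)$. Every set obtained in this way is confined, by the induction hypothesis and the minimality of $C$, or by Lemma~\ref{lem:small}. By (F1), each removed voter strictly prefers $x_t$ to $x_{t-1}$, while $a(t)$ strictly prefers $x_{t-1}$ to $x_t$. So by \eqref{eq:part}, none of these changes can turn the winner from $x_{t-1}$ into $x_t$. We arrive at $\win_2(\{a(t),W(t)\})=x_{t-1}$, which contradicts Lemma~\ref{lem:duel}.

If $t\ge K$, then $C_t=C_{t-1}$ and we are done. Otherwise, it remains to treat the sets $C\subseteq C_t$ that contain the new member $a=t+1$. We use induction on $|C|$. Lemma~\ref{lem:small} covers $C=\{a\}$. If $C$ contains another member $a'$, then $G_t$ beats both $C\setminus\{a\}$ and $C\setminus\{a'\}$. So by \eqref{eq:part}, the column $\win(C\cup B\cup\{G_t\})$ has level at most $u_1$ for $a$, and level at most $v_1$ for $a'$. It is not regular, since in a regular column all members but one have level at least $b_3>v_1$. The only flag with level at most $u_1$ for $a$ is $x_t$. Hence $G_t$ beats $C$.
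\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:small}, $G_0$ beats every subset of $C_0=\{1\}$. By Lemma~\ref{lem:step}, $G_T$ therefore beats the set of all members. So in the election with all members, all backers and $G_T$, the winner lies in column $x_T$. This election has $n=K+2R+M$ voters.

We now choose distances. If member $a$ has the column of an alternative $x$ at level $k$, put $d(a,x)=\st(k)+\frac32$. Put every other voter at distance $R+\frac52$ from all alternatives. These distances are consistent with the profile, and $R+\frac52$ is the largest value that occurs. Hence \eqref{eq:quad} holds if $i$ or $j$ is not a member. In each column, the stages of two members differ by at most $3$, by (C1) and (F2). All distances are at least $\frac32$, so \eqref{eq:quad} also holds for two members.

By (F2), all members have $x_T$ at stage $R+1$ and $x_0$ at stage $1$. So the winner costs $n(R+\frac52)$. Since $R=5\lambda$ and $M+2R=K/(2\lambda)$, an alternative in column $x_0$ costs
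\[
\tfrac52K+(M+2R)\bigl(R+\tfrac52\bigr)
<\frac{n(R+\frac52)}{2\lambda}+\frac{n(R+\frac52)}{2\lambda}
=\frac{n(R+\frac52)}{\lambda}.
\]
Thus $f$ has distortion greater than $\lambda$ at this profile, a contradiction.
\end{proof}

The bound on distortion entered only in Lemma~\ref{lem:small} and in the final calculation. So the outsiders defeat the cluster under any rule that satisfies participation and lets a bloc of $M$ identical voters overrule any $2R+1$ others.

\section{Extensions: Cancellation and Irresolute Rules}\label{sec:extensions}

\subsection{Rules Satisfying Cancellation}

A rule satisfies \emph{cancellation} if adding two voters with opposite ballots to a profile never changes the winner. This holds for every rule that depends only on the majority margins. The rule of Theorem~\ref{thm:positive} uses more information than the margins, and this is unavoidable. The proof uses the doubling idea of Sanver and Zwicker \cite{SZ}; see also Peters \cite{Peters}.

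\begin{corollary}\label{cor:cancel}
For every integer $\lambda\ge1$ and all sufficiently large $m$, every rule that satisfies cancellation and has distortion at most $\lambda$ suffers from the preference reversal paradox.
\end{corollary}

\begin{proof}
Suppose that $f$ is such a rule and is half-way monotonic. Let $2P$ be the profile in which voters $2i-1$ and $2i$ both submit the ballot of voter $i$ in $P$, and define $f'(P)=f(2P)$. Placing both copies at the position of $i$ shows that $f'$ has distortion at most $\lambda$. If one copy of $i$ reverses their ballot, the two copies cancel, and the winner becomes $f(2P_{-i})$. So half-way monotonicity gives $f'(P)\pref_i f'(P_{-i})$. Thus $f'$ satisfies participation, contradicting Theorem~\ref{thm:main}.
\end{proof}

\subsection{Irresolute Voting Rules}

An \emph{irresolute} rule $F$ returns a non-empty set of alternatives. Its distortion is that of its worst winner. It satisfies \emph{optimistic participation} if, for every $x\in F(P_{-j})$, there is $y\in F(P)$ with $y\pref_j x$. With at least four alternatives, no irresolute Condorcet extension satisfies this axiom \cite{JPG,BGP}. For distortion, allowing ties does remove the conflict. The following exchange argument is in the spirit of the veto procedures of Kizilkaya and Kempe \cite{KK22,KK23}.

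\begin{proposition}\label{prop:optimist}
The rule that returns all matched alternatives has distortion at most $3$ and satisfies optimistic participation.
\end{proposition}

\begin{proof}
The bound on distortion is Theorem~\ref{thm:ghs}. Create one token for each voter $i$, labelled $\best(i)$. An alternative is matched if the tokens can be handed out, one to each voter, so that every voter weakly prefers it to the label of the token they hold.

Let $x$ be matched in $P_{-j}$. Hand out the tokens of $P_{-j}$ accordingly, and give $j$ the new token. As long as some voter $i\ne j$ strictly prefers their own token to the one held by $j$, let $i$ and $j$ swap. The tokens held by voters other than $j$ only get worse for them, so this process stops. At the end, let $z$ be the label held by $j$. Every other voter weakly prefers both $x$ and $z$ to their token. Let $y$ be whichever of $x$ and $z$ voter $j$ prefers. Then $y$ is matched in $P$, and $y\pref_j x$.
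\end{proof}

By Theorem~\ref{thm:main}, when there are many alternatives, no method of breaking the ties of this rule yields a resolute rule that satisfies participation.

\section{Conclusions and Future Work}

We have seen that abandoning Condorcet's principle does not remove the cost of participation. Every resolute rule that never rewards abstention must, with enough alternatives, sometimes elect an alternative that is worse than the optimum by an arbitrarily large factor. Immunity to preference reversal costs only a constant factor. Determinism matters for the first statement: choosing the favourite of a uniformly random voter never rewards abstention, and has expected distortion below $3$ \cite{AP}.

Our bounds leave several quantitative questions open. The Ramsey arguments give no useful rate of growth in terms of $m$, so Theorem~\ref{thm:main} says nothing about elections with a realistic number of alternatives. In terms of the number of voters, our lower bound is of order $n^{1/3}$. Letting the first voter present act as a dictator satisfies participation with distortion $2n-1$, and we do not know whether a sublinear bound is possible for all $m$.

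For half-way monotonicity, the best distortion lies between $3$ and $19$. It would be interesting to determine it, and to find a simpler rule that comes close. Finally, we do not know whether an irresolute rule with bounded distortion can satisfy the pessimistic version of participation. Our proof does not apply, because such a rule may declare every duel a tie.

\end{document}
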